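\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\minp}{\star}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\score}{\mathrm{score}}
\algnewcommand{\LineComment}[1]{\Statex \(\triangleright\) \emph{#1}}

\title{A Simple Truly Sub-cubic Algorithm for\\
Bounded-Difference Min-Plus Product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bringmann, Grandoni, Saha and Vassilevska Williams proved that the
$(\min,+)$-product of two $n\times n$ bounded-difference matrices can be
computed in randomized time $O(n^{2.8244})$ and in deterministic time
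$O(n^{2.8603})$. We give a short proof of both bounds, by one deterministic
algorithm that runs in time $O(n^{2.791})$.

Like Chi, Duan, Xie and Zhang, we count sums modulo a prime and subtract the
false positives. The simplification is that one loop over the inner index finds
all false positives, by taking long steps whenever none can be near. The
algorithm uses no approximate product, no blocks, no recursion and no data
structure other than arrays. The same loop gives short proofs of the best known
exponent for this problem, also when only one matrix has bounded differences.
\end{abstract}

\section{Introduction}

Given $n\times n$ integer matrices $A$ and $B$, their $(\min,+)$-product
$C=A\minp B$ has entries $C_{i,j}=\min_k\{A_{i,k}+B_{k,j}\}$. Evaluating this
formula takes cubic time. If the entries have absolute value at most $M$, then
time $\tO(Mn^\omega)$ suffices~\cite{AGM}, where $\omega$ is the exponent of
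matrix multiplication. This does not help for the matrices that arise in parsing
and RNA-folding, whose entries grow linearly with $n$. Those matrices have
another useful property: neighboring entries are close.

\begin{definition}
An integer matrix is \emph{$W$-bounded-difference} ($W$-BD) if any two
horizontally or vertically adjacent entries differ by at most $W$. It is
\emph{BD} if this holds with $W=O(1)$.
\end{definition}

The main theorem of Bringmann, Grandoni, Saha and Vassilevska
Williams~\cite[Theorem~1]{BGSV} states that the $(\min,+)$-product of two BD
matrices can be computed in randomized time $O(n^{2.8244})$ and in deterministic
time $O(n^{2.8603})$. Faster algorithms have been found
since~\cite{CDX,CDXZ,JPSX}. Our aim is a simpler proof.

\subsection{Our Result}

The following statement implies both bounds of that theorem.

\begin{theorem}\label{thm:main}
The $(\min,+)$-product of two $n\times n$ BD matrices can be computed
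deterministically in time $\tO(n^{2+\omega/3})\le O(n^{2.791})$.
\end{theorem}

Section~\ref{sec:main} contains the whole proof. From the literature it takes
only fast square matrix multiplication and Chebyshev's bound on the number of
primes.

With a little more work the method reaches the best known exponent, and it
allows one matrix to be arbitrary.

\begin{theorem}\label{thm:general}
Let $A,B$ be $n\times n$ integer matrices and let $W\ge1$ be an integer. Suppose
that one of the following holds for all indices in range:
\[
\text{(i) } |A_{i,k}-A_{i+1,k}|\le W,
\qquad\qquad
\text{(ii) } |A_{i,k}-A_{i,k+1}|\le W .
\]
Then for every constant $\eps>0$, the product $A\minp B$ can be computed
deterministically in time $O(\sqrt{W}\,n^{(3+\omega)/2+\eps})$.
\end{theorem}

This is $O(n^{2.687})$ for constant $W$, and it is $n^{3-\Omega(\delta)}$ for
$W=O(n^{3-\omega-\delta})$. So it also implies the generalization
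in~\cite[Theorem~2]{BGSV}. The exponent $(3+\omega)/2$ is due
to~\cite{CDXZ,JPSX}; our contribution is the proof.

\subsection{Our Approach}

We compute $C$ row by row. An entry differs by $O(1)$ from the entry above it,
so it has only $O(1)$ candidate values. It therefore suffices to decide whether
a given integer $t$ occurs in the sequence $s_k=A_{i,k}+B_{k,j}$. This takes
three phases.

\paragraph{Phase 1: Counting modulo small primes}
For each prime $p\le P$, one matrix product tells us how often every residue
modulo $p$ occurs in each of the $n^2$ sequences. The count for the residue of
$t$ includes \emph{false positives}, that is, indices $k$ for which $s_k-t$ is a
nonzero multiple of $p$.

\paragraph{Phase 2: Choosing a prime}
Let $d_k$ be the distance from $s_k-t$ to the nearest nonzero multiple of $p$.
An integer has few prime divisors, so $\sum_k 1/(1+d_k)$ is $\tO(n/P)$ for an
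average prime. A prime this good can be recognized from the counts alone.

\paragraph{Phase 3: Walking to the false positives}
The sequence changes slowly. Hence from index $k$ we can advance by
$\Theta(1+d_k)$ positions without passing a false positive. This walk finds all
of them, and it takes about $\sum_k 1/(1+d_k)$ steps. We subtract them from the
count and see whether anything is left.

\subsection{Applications}

Language Edit Distance, RNA-folding and Optimum Stack Generation reduce to BD
$(\min,+)$-product with polylogarithmic overhead, for grammars and alphabets of
constant size~\cite[Sections~4 and~5]{BGSV}. Our algorithms can be used in these
reductions, which we do not repeat.

\subsection{Related Work}

\paragraph{Randomized algorithms}
The proof in~\cite{BGSV} approximates $C$ on blocks, covers most relevant
triples by random perturbations, and bounds the rest by counting $4$-cycles. Its
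stated exponents also need recursion and rectangular matrix multiplication. Chi,
Duan and Xie~\cite{CDX} obtained randomized time $\tO(n^{2+\omega/3})$.

The closest work to ours, and the simplest earlier proof of the randomized bound
that we know, is the basic algorithm of Chi, Duan, Xie and
Zhang~\cite[Section~3.1]{CDXZ}, with expected time $\tO(n^{2+\omega/3})$.
Counting modulo a prime and subtracting false positives is their idea. Their
algorithm splits entries into high and low parts, computes an approximate
product with segment trees, multiplies matrices of bivariate polynomials, and
lists erroneous triples interval by interval. To reach $\tO(n^{(3+\omega)/2})$
they refine the product bit by bit, maintaining lists of segments at
logarithmically many scales. Here the walk takes the place of the splitting, the
approximate product and the hierarchy of segments.

\paragraph{Deterministic algorithms}
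Jin, Park, Saha and Xu~\cite{JPSX} derandomized the faster algorithm
of~\cite{CDXZ}. They keep the hierarchy of segments and construct a modulus that
is good at all scales simultaneously. We use their observation that true
solutions cancel when two moduli are compared. Since the length of our walk is
bounded by one weighted count, we only have to minimize one number. In
Section~\ref{sec:improved} we also use the halving reduction as in~\cite{JPSX},
and the standard method of building a modulus one prime at a
time~\cite{CL,FKP,JPSX}. Both \cite{CDXZ} and \cite{JPSX} cover the larger class
of monotone matrices, which we do not treat.

\paragraph{Other connections}
Advancing by the distance to a set divided by a Lipschitz constant is known in
computer graphics as sphere tracing~\cite{Hart}. We have not seen it used for
$(\min,+)$-products, nor combined with an average over moduli. Alman and
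Vassilevska Williams~\cite{AV} recently gave an $O(n^{2.9995})$ time algorithm
for general matrices with polynomially bounded integer entries. That bound does
not imply the ones considered here, and we do not use it.

\subsection{Preliminaries and Notation}

We work on a word RAM with $O(\log n)$-bit words, and $\tO$ hides
polylogarithmic factors. The letter $p$ always denotes a prime. We use two known
facts.

\paragraph{Matrix multiplication}
We fix a constant $2\le\omega<3$ such that two $n\times n$ matrices with $b$-bit
integer entries, $b\le n^{O(1)}$, can be multiplied in time $\tO(b\,n^\omega)$.
By~\cite{LeGall} and fast integer multiplication, $\omega=2.3729$ is admissible.
All our numerical bounds use this value.

\paragraph{Primes}
For $P\ge2$ there are $\Omega(P/\log P)$ primes $p\le P$
(Chebyshev; see~\cite[Theorem~7]{HW}).

\paragraph{Organization}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
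Section~\ref{sec:improved}, which is not needed for it, lowers the exponent and
proves Theorem~\ref{thm:general}.

\section{Bounded-Difference \boldmath$(\min,+)$-Product by Counting and Walking}
\label{sec:main}

Let $A$ and $B$ be $W$-BD for a constant integer $W\ge1$, and let $C=A\minp B$.
Subtracting $A_{1,1}$ from all entries of $A$ and $B_{1,1}$ from all entries of
$B$ shifts $C$ by a known amount, so we assume that all entries have absolute
value $O(n)$. Let $L:=2W+1$, and let $2\le P\le n$ be an integer that we fix
later.

The \emph{sequence} of a pair $(i,j)$ is $s_k:=A_{i,k}+B_{k,j}$ for
$k=1,\dots,n$. Its minimum is $C_{i,j}$, and it satisfies
\begin{equation}\label{eq:slow}
|s_{k+1}-s_k|<L \qquad\text{for } 1\le k<n .
\end{equation}
The following notation refers to one sequence, which will be clear from the
context.

\begin{definition}
Let $t$ be an integer and $q\ge1$ a modulus. An index $k$ is a \emph{witness}
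for $t$ if $s_k=t$. It is a \emph{false positive} for $t$ if $s_k-t$ is a
nonzero multiple of $q$. We write $N(t)$ for the number of witnesses and
$F_q(t)$ for the number of false positives, and we set
\[
N_q(t):=N(t)+F_q(t)=|\{k : s_k\equiv t \!\!\pmod q\}| .
\]
\end{definition}

Algorithm~\ref{alg:main} tests whether $N(t)>0$ by comparing $N_p(t)$ with
$F_p(t)$ for a suitable prime $p$.

\begin{algorithm}
\caption{$(\min,+)$-product of $W$-BD matrices. Here $L=2W+1$.}
\label{alg:main}
\begin{algorithmic}[1]
\LineComment{Phase 1: count modulo all small primes}
\State compute $N_p(0),\dots,N_p(p-1)$ for all pairs $(i,j)$ and all primes $p\le P$
\State compute the first row of $C$ by brute force
\For{$i=2,\dots,n$ and $j=1,\dots,n$}
  \State $C_{i,j}:=$ the smallest $t\ge C_{i-1,j}-W$ for which
         \textsc{Occurs}$(i,j,t)$ is true
\EndFor
\Statex
\Function{Occurs}{$i,j,t$}
\LineComment{Phase 2: choose a prime}
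  \State $p:=$ a prime $p\le P$ minimizing $\sum_{x=-P}^{P}N_p(t+x)/(1+|x|)$
\LineComment{Phase 3: walk to the false positives}
  \State $F:=0$, \ $k:=1$
  \While{$k\le n$}
    \State $d:=$ distance from $A_{i,k}+B_{k,j}-t$ to the nearest nonzero multiple of $p$
    \State \textbf{if} $d=0$ \textbf{then} $F:=F+1$
    \State $k:=k+1+\lfloor d/L\rfloor$
  \EndWhile
  \State \Return whether $N_p(t)>F$
\EndFunction
\end{algorithmic}
\end{algorithm}

\subsection{Phase 1: Counting modulo small primes}

We use the usual encoding of sums as exponents~\cite{AGM}.

\begin{lemma}\label{lem:count}
For any modulus $q\le n^{O(1)}$, the numbers $N_q(0),\dots,N_q(q-1)$ of all
$n^2$ pairs $(i,j)$ can be computed in total time $\tO(q\,n^\omega)$.
\end{lemma}

\begin{proof}
Let $z$ be the smallest power of two larger than $n$. Replace each entry $a$ of
$A$ and $B$ by $z^{a\bmod q}$, an integer with $\tO(q)$ bits, and compute the
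ordinary matrix product. Its entry $(i,j)$ is
$\sum_k z^{(A_{i,k}\bmod q)+(B_{k,j}\bmod q)}$. The sum has fewer than $z$ terms,
so no carries occur in base $z$. Hence for $0\le t<q$, its digits in positions
$t$ and $t+q$ add up to $N_q(t)$.
\end{proof}

\subsection{Phase 2: Choosing a prime}

We will see that the length of the walk depends on the false positives for
targets near $t$, where nearer targets matter more. Accordingly, define
\[
\cost_q(t):=\sum_{x=-P}^{P}\frac{F_q(t+x)}{1+|x|}
\qquad\text{and}\qquad
\score_q(t):=\sum_{x=-P}^{P}\frac{N_q(t+x)}{1+|x|}.
\]

\begin{lemma}\label{lem:prime}
Let $|t|=O(n)$. The average of $\cost_p(t)$ over the primes $p\le P$ is
$\tO(n/P)$. Given the counts from Phase~1, a prime $p\le P$ with
$\cost_p(t)=\tO(n/P)$ can be found in time $\tO(P^2)$.
\end{lemma}

\begin{proof}
Fix $x$ with $|x|\le P$. An index $k$ is counted in $F_p(t+x)$ only if
$s_k-t-x$ is nonzero and divisible by $p$. A nonzero integer of absolute value
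$O(n)$ has $O(\log n)$ prime divisors, so $\sum_p F_p(t+x)=O(n\log n)$. The
weights $1/(1+|x|)$ sum to $O(\log n)$, and therefore
$\sum_p\cost_p(t)=O(n\log^2 n)$. Dividing by the number of primes gives the first
claim.

The difference $\score_p(t)-\cost_p(t)=\sum_x N(t+x)/(1+|x|)$ does not depend on
$p$. Thus a prime of minimum score has minimum cost. Each of the at most $P$
scores is a sum of $2P+1$ known terms.\footnote{To keep the numbers short, round
each term down to a multiple of $1/(2P+1)$. This lowers a score by less than $1$,
so the cost of the chosen prime exceeds the minimum by less than $1$.}
\end{proof}

\subsection{Phase 3: Walking to the false positives}

The \emph{walk} is the while-loop of Algorithm~\ref{alg:main}. It makes sense
for any integer sequence, and for any modulus $q$ in place of $p$.

\begin{lemma}\label{lem:walk}
Let $s_1,\dots,s_n$ be integers satisfying~\eqref{eq:slow}, and let $q\le P$.
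The walk with target $t$ and modulus $q$ visits every false positive, and it
ends after at most $1+2L\cdot\cost_q(t)$ steps.
\end{lemma}

\begin{proof}
Let $d_k$ be the distance from $s_k-t$ to the nearest nonzero multiple of $q$.
The false positives are the indices with $d_k=0$. Consider a step from $k$ to
$k+g$, where $g=1+\lfloor d_k/L\rfloor$. Every index $\ell\le n$ with
$k<\ell<k+g$ satisfies
\[
|d_\ell-d_k|\le|s_\ell-s_k|<L(\ell-k)\le d_k ,
\qquad\text{and hence}\qquad 0<d_\ell<2d_k .
\]
The lower bound shows that no false positive is skipped.

The upper bound, together with $d_k<Lg$, shows that $1+d_\ell\le 2Lg$ for
$k\le\ell<k+g$. Unless the step is the last one, all these $g$ indices exist, and
together they contribute at least $1/(2L)$ to
\[
S:=\sum_{\ell=1}^n\frac{1}{1+d_\ell}.
\]
Different steps account for different indices, so there are at most $1+2LS$
steps.

It remains to show that $S\le\cost_q(t)$. For each $\ell$ there is an integer
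$x$ with $|x|=d_\ell\le q\le P$ such that $s_\ell-t-x$ is a nonzero multiple of
$q$. Then $\ell$ is counted in $F_q(t+x)$, and so it contributes at least
$1/(1+d_\ell)$ to $\cost_q(t)$.
\end{proof}

\subsection{Correctness and Running Time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:walk} the walk ends with $F=F_p(t)$, so
\textsc{Occurs}$(i,j,t)$ is true exactly if $N(t)>0$. The smallest such $t$ is
$C_{i,j}$. Since $|A_{i,k}-A_{i-1,k}|\le W$ for all $k$, we have
$|C_{i,j}-C_{i-1,j}|\le W$. Thus trying $t=C_{i-1,j}-W,\,C_{i-1,j}-W+1,\dots$ in
turn finds $C_{i,j}$ within $2W+1=O(1)$ calls.

Phase~1 takes time $\tO(P^2n^\omega)$ by Lemma~\ref{lem:count}, and the first row
takes time $O(n^2)$. Each of the $O(n^2)$ calls takes time $\tO(P^2+n/P)$ by
Lemmas~\ref{lem:prime} and~\ref{lem:walk}. The total is
$\tO(P^2n^\omega+n^3/P)$. For $P:=\lceil n^{1-\omega/3}\rceil$ this is
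$\tO(n^{2+\omega/3})$, and $2+2.3729/3<2.791$.
\end{proof}

\section{Improvements and Generalizations}
\label{sec:improved}

The factor $P^2$ above comes from counting modulo every prime up to $P$. We
reduce it first with randomness and then without.

\subsection{One Random Prime}

Choose one prime $p\le P$ uniformly at random, run Phase~1 for this prime only,
and omit Phase~2. The output is always correct, so the triples $(i,j,t)$ that are
tested do not depend on $p$. By Lemma~\ref{lem:walk} and the first claim of
Lemma~\ref{lem:prime}, each test takes expected time $\tO(n/P)$. The expected
total time is $\tO(Pn^\omega+n^3/P)$. With $P:=\lceil n^{(3-\omega)/2}\rceil$ we
recover the bound $\tO(n^{(3+\omega)/2})$ of~\cite{CDXZ} for BD matrices.
Restarting whenever twice the expected time bound is exceeded makes it hold with
high probability, at the price of a logarithmic factor.

\subsection{One Deterministic Modulus}

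If the targets of all entries are known in advance, then one modulus can serve
them all, and we can build it from small primes.

\begin{lemma}\label{lem:test}
Let $A,B,T$ be $n\times n$ integer matrices with entries of absolute value
$n^{O(1)}$, let $f(i,k,j):=A_{i,k}+B_{k,j}-T_{i,j}$, and let $L=O(n)$ be a
positive integer. Suppose that increasing $k$ by one always changes $f$ by less
than $L$, or that the same holds for $i$. Then for every constant $\eps>0$ we can
decide, for all $(i,j)$, whether $f(i,k,j)=0$ for some $k$, in deterministic time
$O(\sqrt L\,n^{(3+\omega)/2+\eps})$.
\end{lemma}

\begin{proof}
Fix an integer $r>1/\eps$, and let $y:=\lceil (Ln^{3-\omega})^{1/(2r)}\rceil$
and $P:=y^r$. Then $y=O(n^{1/r})$ and $P=\Theta(\sqrt{Ln^{3-\omega}})$.

Letting the slow index run, we arrange the $n^3$ values of $f$ into $n^2$
sequences that satisfy~\eqref{eq:slow}. Let $\cost_q$ and $\score_q$ be the sums
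of $\cost_q(0)$ and $\score_q(0)$ over these sequences. As before,
$\score_q-\cost_q$ does not depend on $q$. The score is determined by how many of
the $n^3$ values lie in each residue class modulo $q$. So for $q\le P$ we can
compute it in time $\tO(Pn^\omega)$, by shifting the counts of
Lemma~\ref{lem:count} for each pair $(i,j)$ by $T_{i,j}$ and adding them up.

Start with $q:=1$, for which $\cost_q=\tO(n^3)$. Then repeat $r$ times: replace
$q$ by $qp$, where $p\le y$ is a prime that minimizes $\score_{qp}$, and hence
$\cost_{qp}$. We always have $q\le P$. A nonzero multiple of $qp$ is a nonzero
multiple of $q$ that has $p$ among its prime divisors. The integers
$f(i,k,j)-x$ in question have absolute value $n^{O(1)}$, so
\[
\sum_{p\le y}\cost_{qp}\le O(\log n)\cdot\cost_q .
\]
Each round thus multiplies the cost by $\tO(1/y)$, apart from an additive
rounding error below $1$. As $r$ is constant, the final modulus has
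$\cost_q=\tO(n^3/P)$. Finding it takes time $\tO(yPn^\omega)$.

Now walk along all $n^2$ sequences with target $0$ and modulus $q$. By
Lemma~\ref{lem:walk} this finds every triple at which $f$ is a nonzero multiple
of $q$, in time $\tO(n^2+Ln^3/P)$. For each $(i,j)$, subtract the number of such
triples $(i,k,j)$ from the number of $k$ with $f(i,k,j)\equiv0\pmod q$, which
Lemma~\ref{lem:count} provides. The result is the number of $k$ with
$f(i,k,j)=0$. The total time is $\tO(\sqrt L\,n^{(3+\omega)/2+1/r})$.
\end{proof}

\subsection{Generalization to One Arbitrary Matrix}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $W\le n$, since otherwise brute force is fast enough. We first
make the entries small, using $O(n^2)$ arithmetic operations on input numbers.
Note that adding a constant to a row of $A$ or to a column of $B$ changes the
product in a known way.

In case~(i), for each $k$ subtract the original value of $A_{1,k}$ from column
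$k$ of $A$ and add it to row $k$ of $B$. This preserves the product and gives
$|A_{i,k}|\le Wn$. Shift each column of $B$ so that its minimum is $0$. Now
$C_{i,j}\le Wn$, so lowering all entries of $B$ above $2Wn$ to $2Wn$ does not
change the product.

In case~(ii), replace $B_{k,j}$ by $\min_\ell\{B_{\ell,j}+W|k-\ell|\}$, which
takes two sweeps per column. No entry increases, and
$A_{i,k}+B_{\ell,j}+W|k-\ell|\ge A_{i,\ell}+B_{\ell,j}$, so the product is
preserved. Now $|B_{k,j}-B_{k+1,j}|\le W$ as well. Shift each row of $A$ and each
column of $B$ so that it starts with $0$.

In both cases, adding $Wn$ to all entries makes them nonnegative and $O(Wn)$, and
the bounds on the differences still hold. These bounds also survive replacing
every entry $a$ by $\lfloor a/2\rfloor$. Compute the product $C'$ of the halved
matrices recursively; after $O(\log n)$ halvings both matrices are zero. Then
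\[
2C'_{i,j}\le C_{i,j}\le 2C'_{i,j}+2 ,
\]
so $C$ is determined by two applications of Lemma~\ref{lem:test}, with
$T_{i,j}=2C'_{i,j}$ and with $T_{i,j}=2C'_{i,j}+1$. The lemma applies with
$L=3W+1$. Indeed, in case~(ii) increasing $k$ changes $f$ by at most $2W$. In
case~(i) we have $|C'_{i,j}-C'_{i+1,j}|\le W$, so increasing $i$ changes $f$ by
at most $3W$. Using the lemma with $\eps/2$ absorbs the depth of the recursion.
\end{proof}

\end{document}
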